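\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Inv}{C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title{Noncommutative Poisson structures in arbitrary characteristic}
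\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification (2020): Primary 17B63, 16R30, 14L24}

\begin{abstract}
We show that a noncommutative Poisson structure in the sense of
Crawley-Boevey induces a Poisson bracket on the normal locus of each moduli
scheme of semisimple modules, in every characteristic. For formally smooth
algebras this is the whole moduli scheme. We also determine the
characteristics and dimension vectors for which no hypothesis on the algebra
is needed. In each positive characteristic there is a counterexample with
modules of dimension two.
\end{abstract}
\maketitle

A noncommutative Poisson structure on an associative algebra $A$, as defined
by Crawley-Boevey \cite{CB1}, is a Lie bracket $\lp-,-\rp$ on $A/[A,A]$ all of
whose adjoint maps come from derivations of $A$. In \cite{CB2} it is called an
$H_0$-Poisson structure. The main theorem of \cite{CB1} states that the formula
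\begin{equation}\label{e:main}
\{\tr a,\tr b\}=\tr\lp\overline a,\overline b\rp
\end{equation}
defines a Poisson bracket on the algebra generated by the trace functions on a
representation scheme of $A$. In characteristic zero this algebra is the
coordinate ring of the moduli scheme of semisimple modules. In characteristic
$p$ it can be much smaller. For instance, the determinant of a $p\times p$
matrix is not a polynomial in the traces of its powers.

The later versions of the theorem known to us either assume characteristic
zero, as does the derived version of Berest, Chen, Eshmatov and Ramadoss
\cite{BCER}, or remain within the algebra of traces, as in Turaev \cite{T}.
The double Poisson brackets of Van den Bergh \cite{V} avoid the difficulty,
since they give a bracket on the representation scheme itself, but not every
noncommutative Poisson structure comes from one.

In this paper we ask whether \eqref{e:main} defines a Poisson bracket on the
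full ring of invariants. We prove that it does so, uniquely, whenever the
moduli scheme is geometrically normal. The result is local and holds over any
noetherian base ring (Theorem~\ref{t:normal}). It covers all noncommutative
Poisson structures on finitely generated formally smooth algebras over any
field or over $\Z$. One might hope to drop normality, at least when the
characteristic is large compared with the dimension. We show that this is
impossible. Over an algebraically closed field, the bracket exists for all
finitely generated algebras if and only if the characteristic is zero or all
entries of the dimension vector are at most one (Theorem~\ref{t:sharp}).

\section{Moduli Schemes}
Let $K$ be a commutative noetherian ring. Derivations are $K$-linear, and Lie
brackets are $K$-bilinear and alternating. Let $A$ be a finitely generated
$K$-algebra with a complete set of orthogonal idempotents $e_1,\dots,e_m$, let
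$\alpha\in\N^m$, and put $n=\sum_v\alpha_v$. We use the notation of
\cite{CB1}. Thus the points of $\Rep(A,\alpha)$ over a commutative $K$-algebra
$S$ are the homomorphisms $A\to M_n(S)$ which take the $e_v$ to the standard
block idempotents of ranks $\alpha_v$. For $m=1$ this scheme is written
$\Mod(A,n)$. Each $a\in A$ gives a matrix $(a_{ij})$ of functions on
$\Rep(A,\alpha)$, whose trace and determinant we denote by $\tr a$ and
$\det a$. The group scheme $\GL(\alpha)=\prod_v\GL_{\alpha_v}$ acts by
conjugation, and we set
\[
\Inv(A,\alpha)=K[\Rep(A,\alpha)]^{\GL(\alpha)},
\qquad
X=\Spec\Inv(A,\alpha).
\]
The traces generate a subalgebra $\T(A,\alpha)$ of $\Inv(A,\alpha)$. As
$\GL(\alpha)$ is reductive, $X$ is of finite type over $K$ and the map
$\pi:\Rep(A,\alpha)\to X$ is surjective; see \cite[Main Theorem and
Theorem 9.1.4]{A}, which generalizes work of Seshadri.

\begin{dfn}
A noncommutative Poisson structure on $A$ \emph{extends} to an open subscheme
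$U\subseteq X$ if there is a Poisson bracket on $\OO_U$ satisfying
\eqref{e:main} for all $a,b\in A$. For $U=X$ this means that there is such a
bracket on $\Inv(A,\alpha)$.
\end{dfn}

\begin{rem}\label{r:psi}
We borrow one construction from \cite[Lemma 2.4 and the proof of
Theorem 2.5]{CB1}. Given a noncommutative Poisson structure and $a\in A$, the
derivation $d_a$ inducing $\lp\overline a,-\rp$ can be chosen to kill the
$e_v$, and then $b_{ij}\mapsto d_a(b)_{ij}$ defines a derivation of
$K[\Rep(A,\alpha)]$. It commutes with the action of $\GL(\alpha)$, as one sees
on the generators $b_{ij}$. It therefore gives a vector field $\psi_a$ on $X$,
and
\begin{equation}\label{e:psi}
\psi_a(\tr b)=\tr\lp\overline a,\overline b\rp=-\psi_b(\tr a).
\end{equation}
\end{rem}

\section{The Normal Locus}
Let $\overline\Omega$ be the quotient of $\Omega_{X/K}$ by the subsheaf
generated by the differentials $d\tr a$. For $x\in X$ let
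\[
\gamma(x)=\dim_{\kappa(x)}\overline\Omega\otimes\kappa(x).
\]
This is an upper semicontinuous function. The idea is that a bivector is known
once its contractions with all but one of a set of coordinates are known, so
only the points with $\gamma(x)\ge2$ cause difficulty. We first bound the set
of such points. The argument uses a first order version of the fact, due to
Carayol \cite{Ca}, that deformations of an absolutely simple module are
determined by their traces.

\begin{lem}\label{l:rank}
Let $K\to k$ be a homomorphism to an algebraically closed field, and let $X_k$
be the base change of $X$. For a closed point $z\in X_k$, let $r(z)$ be the
dimension of the span of the $d\tr a$ in the cotangent space at $z$. Then for
each $r\ge0$ the closure of $\{z:r(z)\le r\}$ has dimension at most $r$.
\end{lem}

\begin{proof}
Put $A_k=A\otimes_Kk$. Let $S$ be a simple $A_k$-module of dimension vector
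$\beta$. The tangent space to $\Rep(A_k,\beta)$ at $S$ consists of the
derivations $A_k\to\End_k(S)$ which kill the $e_v$. The inner ones among these
form a subspace of dimension $\dim\GL(\beta)-1$, which is also the dimension
of the orbit of $S$. Let $h(S)$ be the codimension of this subspace, so that
$h(S)=\dim\Ext^1(S,S)$. The simple modules with $h(S)=h$ form a locally closed
subset $V(\beta,h)$ of $\Rep(A_k,\beta)$, and by considering tangent spaces,
\begin{equation}\label{e:dim}
\dim V(\beta,h)\le h+\dim\GL(\beta)-1.
\end{equation}

The map $\pi:\Rep(A_k,\alpha)\to X_k$ is surjective and constant on orbit
closures. Thus any closed point is of the form
$z=\pi(\bigoplus_iS_i^{m_i})$, where the $S_i$ are pairwise non-isomorphic
simple modules and $m_i\ge1$. We claim that $r(z)\ge\sum_ih(S_i)$.

Let $\rho_i:A_k\to\End_k(S_i)$ be the action, and let $\delta_i$ be a tangent
vector at $S_i$. Deforming just one copy of each $S_i$ along $\delta_i$ gives
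a tangent vector at $z$, on which $d\tr a$ has the value
$\sum_i\tr\delta_i(a)$. For the claim it is enough to show that if this
vanishes for all $a$, then all $\delta_i$ are inner. The map
$(\rho_i):A_k\to\prod_i\End_k(S_i)$ is onto. If $a$ lies in its kernel, then
\[
0=\sum_i\tr\delta_i(ab)=\sum_i\tr(\delta_i(a)\rho_i(b))
\]
for all $b\in A_k$, so $\delta_i(a)=0$ for all $i$. Hence the $\delta_i$
factor through the separable algebra $\prod_i\End_k(S_i)$, and so they are
inner.

It follows that the points with $r(z)\le r$ are covered by the images of
finitely many morphisms
\[
\prod_iV(\beta_i,h_i)\to X_k,\qquad
(S_i)\mapsto\pi\Bigl(\bigoplus_iS_i^{m_i}\Bigr),
\]
with $\sum_im_i\beta_i=\alpha$ and $\sum_ih_i\le r$. Such a morphism is
constant on the orbits of the connected group $\prod_i\GL(\beta_i)$, and these
have dimension $\sum_i(\dim\GL(\beta_i)-1)$. By \eqref{e:dim} its image has
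dimension at most $r$.
\end{proof}

\begin{lem}\label{l:depth}
If $X$ is smooth over $K$ at $x$, then $\gamma(x)\le\depth\OO_{X,x}$.
\end{lem}

\begin{proof}
Let $c$ be the dimension of the local ring at $x$ of the fibre of
$X\to\Spec K$ through $x$. This ring is regular and $X$ is flat at $x$, so
$c\le\depth\OO_{X,x}$. Let $X_k$ be the base change of this fibre to an
algebraic closure of its ground field, and choose $y\in X_k$ over $x$. Then
$X_k$ is smooth near $y$, say of dimension $d$, and the closure of $y$ has
dimension $d-c$. A general closed point $z$ of this closure has
$r(z)=d-\gamma(x)$. Thus $d-c\le d-\gamma(x)$ by Lemma~\ref{l:rank}.
\end{proof}

\begin{thm}\label{t:normal}
Let $U$ be an open subscheme of $X$ which is smooth over $K$ at every point
$x\in U$ with $\depth\OO_{X,x}\le1$. Then any noncommutative Poisson structure
on $A$ extends uniquely to $U$. In particular this holds if $U$ is flat over
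$K$ with geometrically normal fibres.
\end{thm}

\begin{proof}
For $j=0,1$ let $U_j$ be the open set of $x\in U$ with $\gamma(x)\le j$. By
the hypothesis and Lemma~\ref{l:depth}, all points of $U\setminus U_j$ have
depth at least $j+1$. Hence for any open $V\subseteq U$, the restriction map
$\OO(V)\to\OO(V\cap U_j)$ is injective for $j=0$ and bijective for $j=1$
\cite[\S5.10]{EGA}.

On $U_0$ the $d\tr a$ generate $\Omega_{X/K}$, so a derivation is determined
by its values on traces. This proves uniqueness. Suppose that
$\sum_ir_i\,d\tr a_i=0$ on an open subset of $U_0$. Contracting with $\psi_b$
and using \eqref{e:psi}, we see that $\sum_ir_i\psi_{a_i}$ kills $\tr b$ for
all $b$, and so is zero. There is therefore an $\OO$-linear map $H$ from
$1$-forms to vector fields on $U_0$ with $H(d\tr a)=\psi_a$. The pairing
$(\omega,\omega')\mapsto\omega'(H\omega)$ is alternating, since $\lp-,-\rp$
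is. Thus $\{f,g\}=H(df)(g)$ is an alternating biderivation of $\OO_{U_0}$
satisfying \eqref{e:main}. The expression
\[
\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}
\]
is a derivation in each argument and vanishes on triples of traces, so it is
zero. This gives a Poisson bracket on $U_0$.

On $U_1$ the sheaf $\overline\Omega$ is locally cyclic, so
$\Lambda^2\overline\Omega=0$. If $V\subseteq U_1$ is open and affine and
$f,g\in\OO(V)$, we can therefore write
\[
df\wedge dg=\sum_ir_i\,d\tr a_i\wedge dh_i
\qquad(a_i\in A,\ r_i,h_i\in\OO(V)).
\]
On $V\cap U_0$ we get $\{f,g\}=\sum_ir_i\psi_{a_i}(h_i)$, and the right hand
side is regular on $V$. These extensions of $\{f,g\}$ are unique, so they
glue. By the bijectivity above, for any open $V\subseteq U$ and
$f,g\in\OO(V)$ the function $\{f,g\}$ now extends uniquely from $V\cap U_0$ to
$V$. The axioms of a Poisson bracket hold because they hold on $V\cap U_0$.

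Finally, suppose that $U$ is flat with geometrically normal fibres. A point of
depth at most one also has depth at most one in its fibre. By normality it has
codimension at most one in the fibre, and the fibre is smooth there. Hence so
is $U$.
\end{proof}

Recall that $A$ is \emph{formally smooth} if homomorphisms from $A$ lift along
surjections of $K$-algebras with nilpotent kernel. Examples are free algebras,
path algebras and group algebras of free groups.

\begin{cor}
Let $K$ be a field or a Dedekind domain. If $\Rep(A,\alpha)$ is smooth over
$K$, then any noncommutative Poisson structure on $A$ induces a unique Poisson
bracket on $\Inv(A,\alpha)$ satisfying \eqref{e:main}. If $A$ is formally
smooth, this holds for all $\alpha$.
\end{cor}

\begin{proof}
Put $R=K[\Rep(A,\alpha)]$ and $C=\Inv(A,\alpha)$. The ring $R$ is a finite
product of normal domains, each stable under $\GL(\alpha)$, so $C$ is normal.
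Invariants commute with flat base change. Thus if $K$ is a field, $X$ is
geometrically normal and the theorem applies.

If $K$ is a Dedekind domain, then $C$ and $R/C$ are torsion-free, and hence
flat. For a maximal ideal $\mathfrak p$ of $K$ it follows that
$C/\mathfrak pC$ embeds in $R/\mathfrak pR$, so it is geometrically reduced.
A point of $X$ of depth at most one has codimension at most one. It is
therefore either a point of codimension at most one in the geometrically
normal generic fibre, or a generic point of a closed fibre. In both cases $X$
is smooth there.

If $A$ is formally smooth and $I$ is a nilpotent ideal in a commutative
$K$-algebra $S$, then any point $A\to M_n(S/I)$ of $\Rep(A,\alpha)$ lifts to a
homomorphism $A\to M_n(S)$. After conjugation by a matrix congruent to $1$
modulo $I$, the lift takes the $e_v$ to the standard idempotents. Thus
$\Rep(A,\alpha)$ is smooth.
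\end{proof}

\section{Invariants and Traces}
From now on $K$ is an algebraically closed field. Our counterexamples need an
invariant whose differential is not a combination of differentials of traces.
For $2\times2$ matrices in odd characteristic there is no such invariant for a
free algebra, by Donkin's theorem \cite{D} that the invariants are generated
by coefficients of characteristic polynomials. We shall create one by imposing
relations. The approach was suggested by the failure of purity for classical
invariant rings in positive characteristic, for which see \cite{HJPS}.

For the next two lemmas, let $K$ have characteristic $p>2$. Let $G=\PGL_2(K)$,
with Lie algebra $\g=\mathfrak{sl}_2(K)$, act on $Y=M_2(K)^3$ by conjugation.
Let $P=K[Y]$, graded by total degree, and let $F\subseteq M_2(P)$ be the
algebra generated by the three generic matrices. Its centre consists of scalar
matrices, and we identify it with a graded subalgebra $Z$ of $P^G$.

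\begin{lem}\label{l:stable}
A $Z$-linear map $\phi:P\to P$ of degree zero preserves every $G$-stable
subspace of $P$.
\end{lem}

\begin{proof}
Define $\theta:P\otimes_ZP\to K[Y\times G]=P\otimes_KK[G]$ by
$\theta(v\otimes w)(q,g)=v(q)w(gq)$. Let $Q$ and $L$ be the fields of
fractions of $Z$ and $P$. By Posner's theorem, $\Delta=F\otimes_ZQ$ is a
central simple $Q$-algebra of dimension four, the generic division algebra
(see \cite{F}). If $S$ is a commutative $Q$-algebra, then $Z$-algebra maps
$P\to S$ correspond to $Z$-algebra maps $F\to M_2(S)$, and so to isomorphisms
$\Delta\otimes_QS\to M_2(S)$. Thus $\Spec(P\otimes_ZQ)$ is a $\PGL_2$-torsor
over $Q$, and $\theta$ induces an isomorphism
\[
L\otimes_ZP\to L\otimes_KK[G].
\]
Under this isomorphism the $L$-linear form $v\otimes w\mapsto v\phi(w)$
corresponds to a $K$-linear map $\mu:K[G]\to L$. For $w\in P$ we can write
$\theta(1\otimes w)=\sum_jw_j\otimes h_j$ with the $w_j$ in the span of the
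orbit of $w$, and then
\begin{equation}\label{e:mu}
\phi(w)=\sum_j\mu(h_j)w_j.
\end{equation}
It suffices to show that $\mu$ can be taken to have values in $K$.

Suppose that the triple $q\in Y$ generates $M_2(K)$. Choose
$b_1,\dots,b_4\in F$ whose values at $q$ are a basis of $M_2(K)$. They are then
a basis of $M_2(\OO_{Y,q})$ over $\OO_{Y,q}$. The image of the algebra
homomorphism
\[
\theta:\OO_{Y,q}\otimes_ZP\to\OO_{Y,q}\otimes_KK[G]
\]
contains the entries of the matrices $gb_ig^{-1}$, and hence those of the
conjugates $gE_{ij}g^{-1}$ of the matrix units. The latter entries generate
$K[G]$, so this map is onto. Hence $\mu$ has values in $\OO_{Y,q}$. A triple
which does not generate $M_2(K)$ has a common eigenvector, and such triples
form a closed subset of dimension at most $10$. Since $\dim Y=12$, it follows
that $\mu$ has values in $P$. If $w$ is homogeneous, then $\phi(w)$ and the
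$w_j$ are homogeneous of the same degree. Thus \eqref{e:mu} remains true when
each $\mu(h)$ is replaced by its constant term.
\end{proof}

Let $N$ be the graded $P$-module of linear maps $\nu:\g\to P$ with the
property that $\nu(\xi)$ vanishes at $q\in Y$ whenever $\xi$ commutes with all
three matrices in $q$. The action of $\g$ on $P$ gives a $P^G$-linear
derivation of degree zero,
\[
D:P\to N,\qquad (Dw)(\xi)=\xi w.
\]

\begin{lem}\label{l:u}
There are a homogeneous element $u\in P$ and a linear form $\lambda$ on $N$
such that $\lambda(Du)\ne0$, but $\lambda(\phi(gu-u))=0$ for all $g\in G$ and
all $Z$-linear maps $\phi:P\to N$ of degree zero.
\end{lem}

\begin{proof}
Let $O\subset Y$ be the closed orbit of $(\operatorname{diag}(1,-1),0,0)$.
Taking the eigenlines of the first matrix identifies $O$ with the complement
of the diagonal in $\PP^1\times\PP^1$. Let $x,y$ be the affine coordinates on
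the two factors. There is a basis $\xi_0,\xi_1,\xi_2$ of $\g$ such that
$\xi_i$ acts on functions on $O$ as $x^i\partial_x+y^i\partial_y$. For
$\nu\in N$ define
\[
\Lambda(\nu)=
\bigl(\xi_2\nu(\xi_0)-2\xi_1\nu(\xi_1)+\xi_0\nu(\xi_2)\bigr)\big|_O,
\]
and let $\lambda(\nu)$ be the value of $\Lambda(\nu)$ at a fixed point of $O$.
Expanding, one finds that
\begin{equation}\label{e:cas}
\Lambda(Dw)=2(x-y)^2\,\partial_x\partial_y(w|_O)\qquad(w\in P).
\end{equation}

Let $H_1$ and $H_2$ be the sets of $w\in P$ whose restrictions to $O$ are
killed by $\partial_y$ and $\partial_x$ respectively. They are $G$-stable
subspaces, since $G$ acts on $x$ and $y$ separately. We show that
$\Lambda(\phi(w))=0$ for $w\in H_1+H_2$ and $\phi$ as in the statement. By
symmetry we may suppose that $w\in H_1$. Put $w_i=\phi(w)(\xi_i)|_O$.
Lemma~\ref{l:stable}, applied to $\phi(-)(\xi_i)$, gives $\partial_yw_i=0$.
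For a point $(x,y)$ of $O$, the element $\xi_2-(x+y)\xi_1+xy\xi_0$ of $\g$
gives a vector field on $\PP^1$ vanishing at $x$ and $y$, so it commutes with
the corresponding triple. As $\phi(w)\in N$, we obtain
\[
w_2-(x+y)w_1+xyw_0=0.
\]
Applying $\partial_y$ gives $w_1=xw_0$, and then $w_2=x^2w_0$. Thus
\[
\Lambda(\phi(w))=x^2\partial_xw_0-2x\partial_x(xw_0)+\partial_x(x^2w_0)=0.
\]

Now consider
\[
h(x,y)=\frac{x^p-y^p-(x-y)^p}{p}\in\Z[x,y],
\qquad
u_0=\frac{h(x,y)}{(x-y)^p}\in K(x,y).
\]
(Up to sign, $u_0$ is Kontsevich's finite logarithm \cite{K} of $x/(x-y)$.)
Any polynomial of degree at most $p$ in each variable, divided by $(x-y)^p$,
is regular on $O$, so $u_0\in K[O]$. Moreover $u_0$ is symmetric in $x$ and
$y$, that is, it is unchanged when the first matrix is negated. It is
therefore the restriction of an even polynomial. Since minus the determinant
of the first matrix is equal to $1$ on $O$, it is also the restriction of a
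homogeneous polynomial $u\in P$. We have
$\partial_x\partial_yh=-(x-y)^{p-2}$ in $K[x,y]$, so \eqref{e:cas} gives
$\lambda(Du)=-2\neq0$.

It remains to check that $u$ is fixed by $G$ modulo $H_1+H_2$. The group is
generated by the transformations $z\mapsto cz$ ($c\ne0$), $z\mapsto1/z$ and
$z\mapsto z+1$ of $\PP^1$. The first two kinds fix $u_0$. For the last,
\[
u_0(x+1,y+1)-u_0(x,y)=\frac{\ell(x)}{(x-y)^p}-\frac{\ell(y)}{(x-y)^p},
\qquad
\ell(z)=\frac{(z+1)^p-z^p-1}{p}.
\]
The two terms are regular on $O$, and are killed by $\partial_y$ and
$\partial_x$ respectively. Since $P\to K[O]$ is onto and its kernel lies in
$H_1$, this completes the proof.
\end{proof}

\begin{prop}\label{p:inv}
If $K$ has characteristic $p>0$, then there are a finitely generated algebra
$B$ and an invariant $f\in\Inv(B,2)$ such that $df\ne0$ in the module of
K\"ahler differentials of $K[\Mod(B,2)]$ over $\T(B,2)$.
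\end{prop}

\begin{proof}
It is enough to find $B$ and $f$, a homomorphism $\rho:B\to M_2(R)$ with $R$
commutative, and a derivation from $R$ to an $R$-module which kills
$\tr\rho(B)$ but not $f(\rho)$. For $p=2$ take $B=K[b]$, $f=\det b$, $R=K[z]$,
$\rho(b)=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$ and the
derivation $d/dz$.

Let $p>2$. Take $u$ and $\lambda$ from Lemma~\ref{l:u}, let $d=\deg u$, and
let $W\subseteq P_d$ be the span of the elements $gu-u$. Let
$M=\bigoplus_jN_j^*$ be the graded dual of $N$. It is a graded $Z$-module with
$N_j^*$ in degree $-j$. Replacing $\lambda$ by its restriction to $N_d$, we
regard it as an element of $M$. We claim that
\begin{equation}\label{e:kill}
\lambda\otimes w=0\quad\text{in }M\otimes_ZP\quad\text{for all }w\in W.
\end{equation}
Indeed, let $\chi$ be a linear form on $M\otimes_ZP$ vanishing in all nonzero
degrees. As the $N_j$ are finite dimensional, there is a $Z$-linear map
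$\phi:P\to N$ of degree zero with
$\chi(\lambda'\otimes v)=\lambda'(\phi(v))$ for all $\lambda'\in M$ and
$v\in P$. By Lemma~\ref{l:u}, $\chi(\lambda\otimes w)=0$. Since
$\lambda\otimes w$ has degree zero, \eqref{e:kill} follows.

Now $M$ is a filtered colimit of finitely presented $Z$-modules, and $W$ is
finite dimensional. Hence there are a finitely presented $Z$-module $M'$, a
map $M'\to M$, and an element $m_1\in M'$ mapping to $\lambda$, such that
$m_1\otimes W=0$ in $M'\otimes_ZP$. Present $M'$ by generators
$m_1,\dots,m_k$ and finitely many relations $\sum_jc_{ij}m_j=0$. Lift each
$c_{ij}\in Z\subseteq F$ to an element $\tilde c_{ij}$ of the free algebra on
$a_1,a_2,a_3$, and define
\[
B=K\lp a_1,a_2,a_3,z_1,\dots,z_k\rp\Big/
\Bigl(\sum_j\tilde c_{ij}z_j\ \text{for all }i\Bigr).
\]
The matrices of the $a_i$ make $K[\Mod(B,2)]$ a $P$-algebra, and the matrix of
$\tilde c_{ij}$ is the scalar $c_{ij}$. Thus $\sum_jc_{ij}\tr z_j=0$, and
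there is a $P$-linear map $M'\otimes_ZP\to K[\Mod(B,2)]$ with
$m_j\otimes1\mapsto\tr z_j$. It follows that $W\tr z_1=0$, so
\[
f=u\tr z_1
\]
is an invariant.

Let $R=P\oplus(M'\otimes_ZP)$, the second summand being an ideal of square
zero. Define $\rho$ by sending the $a_i$ to the generic matrices and $z_j$ to
the scalar matrix $m_j\otimes1$. As $D$ is $Z$-linear, there is a derivation
\[
D\oplus(1\otimes D):R\to N\oplus(M'\otimes_ZN).
\]
Any element of $\tr\rho(B)$ is a sum of elements $v$ and $m_j\otimes v$ with
$v\in P^G$, so is killed by this derivation. On the other hand
$f(\rho)=2m_1\otimes u$ is sent to $2m_1\otimes Du$. This is nonzero, since
the evaluation map $M'\otimes_ZN\to M\otimes_ZN\to K$ takes it to
$2\lambda(Du)$.
\end{proof}

\begin{rem}
For odd $p$ the algebra $\T(B,2)$ contains $\det b$ for all $b\in B$, so $f$
is not a polynomial in coefficients of characteristic polynomials. Thus the
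map from the universal pseudorepresentation ring to the ring of invariants,
which gives a universal homeomorphism by Wang-Erickson
\cite[Theorem 2.20]{W}, need not be onto, however large $p$ is. For a failure
of injectivity when $p=2$, see Luo \cite{L}.
\end{rem}

\section{Counterexamples}
If $S$ is a commutative $K$-algebra and $A$ is a subalgebra of $M_n(S)$, then
evaluation at the inclusion gives a homomorphism $\theta:\Inv(A,n)\to S$.

\begin{lem}\label{l:loc}
Suppose that $A$ contains a scalar matrix $\tau\in S$ such that
$A[\tau^{-1}]=M_n(S[\tau^{-1}])$. Then $\theta$ induces an isomorphism
$\Inv(A,n)[(\det\tau)^{-1}]\to S[\tau^{-1}]$. In particular, any Poisson
bracket on $\Inv(A,n)$ induces one on $S[\tau^{-1}]$ compatible with $\theta$.
\end{lem}

\begin{proof}
The open subscheme of $\Mod(A,n)$ on which $\det\tau$ is invertible is
$\Mod(A[\tau^{-1}],n)$. For a commutative $K$-algebra $S'$, a homomorphism
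$M_n(S[\tau^{-1}])\to M_n(S')$ consists of a homomorphism $M_n(K)\to M_n(S')$
and a homomorphism from $S[\tau^{-1}]$ to the centralizer of its image, which
is $S'$. Thus the open subscheme is $\PGL_n\times\Spec S[\tau^{-1}]$, with
$\GL_n$ acting by translation on the first factor. Now take invariants, which
commutes with inverting $\det\tau$.
\end{proof}

We begin with an example which does not depend on Section~3.

\begin{exa}\label{x:cusp}
Let $K$ have characteristic $p>0$ and let $n=2p$. Give $S=K[x,y,t]$ the
Poisson bracket with $\{x,y\}=t^7$ and $\{t,-\}=0$. Let $J$ be the
$K[x,y]$-span of the $t^i$ with $i\ge5$ and $i\ne7$, so that
$J^2=t^{10}S\subseteq J$. Let $a=\operatorname{diag}(a_0,0)$ and
$b=\operatorname{diag}(0,b_0)$, where $a_0$ and $b_0$ are the companion
matrices of $z^p-x$ and $z^p-y$. The algebra
\[
A=K[x,y][a,b]+M_n(J)\subseteq M_n(S)
\]
is a finite module over $K[x,y,t^5]$. All matrices in the first summand have
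trace zero. Thus for $c\in A$, applying $\{\tr c,-\}$ to matrix entries gives
a derivation $d_c$ of $A$ with image in $M_n(J^2)$. The matrix $d_c(c)$ has
trace zero, so it lies in $[M_n(J),M_n(J)]$. Also
$[d_c,d_{c'}]=d_{d_c(c')}$. Hence
$\lp\overline c,\overline{c'}\rp=\overline{d_c(c')}$ is a noncommutative
Poisson structure.

Suppose that it extends to $\Inv(A,n)$. The bracket on $S[t^{-1}]$ given by
Lemma~\ref{l:loc} with $\tau=t^5$ agrees with the original one on
$J=\tr M_n(J)$, and hence everywhere. Therefore
\[
\theta\{\det(1+a),\det(1+b)\}=\{1+x,1+y\}=t^7.
\]
This is impossible, since all entries of matrices in $A$, and so all values of
$\theta$, lie in the subring $K[x,y]+J$. The same argument applies to the
reduced ring of $\Inv(A,n)$, and to the subring generated by coefficients of
characteristic polynomials.
\end{exa}

In this example the dimension grows with $p$. Using
Proposition~\ref{p:inv} we can bring it down to two.

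\begin{prop}\label{p:two}
If $K$ has positive characteristic, then there is a finitely generated algebra
$A$ with a noncommutative Poisson structure which does not extend to
$\Inv(A,2)$.
\end{prop}

\begin{proof}
Take $B$ and $f$ from Proposition~\ref{p:inv}, and let $\Omega$ be the module
of differentials which appears there. By Krull's intersection theorem,
$df\notin\mathfrak m^k\Omega$ for some maximal ideal $\mathfrak m$ of
$K[\Mod(B,2)]$ and some $k$. Put $R=K[\Mod(B,2)]/\mathfrak m^{k+1}$ and
$E=\Omega/\mathfrak m^k\Omega$. These are finite dimensional, and we have a
homomorphism $\rho:B\to M_2(R)$ and a derivation $d:R\to E$ which kills
$\tr\rho(B)$ but not $f(\rho)$.

Form the commutative algebra $S_0=(R\oplus E)[\epsilon]$ with $E^2=0$ and
$\epsilon^2=0$. Let $I$ be the ideal generated by $E$ and $\epsilon$. Since
$I$ annihilates $E\epsilon$, the composite
\[
\partial:S_0\to S_0/I=R\xrightarrow{\ d\ }E\xrightarrow{\ \epsilon\ }E\epsilon
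\]
is a derivation of $S_0$. Let
\[
S=S_0[s,t]/(st)=S_0\oplus sS_0[s]\oplus tS_0[t],
\]
and extend $\partial$ to $S$ by $\partial s=\partial t=0$. For $\sigma\in S$
let $\sigma'\in S_0[t]$ be obtained by setting $s=0$ and differentiating with
respect to $t$. This operation obeys the product rule modulo $s$. Define
\[
A=\rho(B)[s]+M_2(IS+tS)\subseteq M_2(S).
\]
This subalgebra is a $K[s,t]$-submodule of the finite module $M_2(S)$, so it
is finitely generated.

If $a\in A$, then its trace $\tr a\in S$ satisfies $\partial(\tr a)\in tS$,
because $\partial$ kills $\tr\rho(B)$ and $IS$. Thus $s\,\partial(\tr a)=0$,
and so
\[
\delta_a(\sigma)=(\tr a)'\,\partial\sigma-\partial(\tr a)\,\sigma'
\]
defines a derivation of $S$. It has image in $E\epsilon S$, and it kills
$E\epsilon S$. Applied to matrix entries it gives a derivation $d_a$ of $A$,
which depends linearly on $\tr a$. Hence
$\lp\overline a,\overline b\rp=\overline{d_a(b)}$ is a well-defined bilinear
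operation on $A/[A,A]$. The matrix $d_a(a)\in M_2(E\epsilon S)$ has trace
$\delta_a(\tr a)=0$. It is therefore a sum of matrices of the form
\[
v\epsilon E_{ij}=[vE_{ij},\epsilon E_{jj}],\qquad
v\epsilon(E_{11}-E_{22})=[vE_{12},\epsilon E_{21}],
\]
where $v\in ES$, $i\ne j$, and the $E_{ij}$ are the matrix units. These lie in
$[A,A]$, so the operation is alternating. The Jacobi identity holds since
$d_ad_b=0$ for all $a,b$. Thus we have a noncommutative Poisson structure.

Suppose that it extends to a bracket on $\Inv(A,2)$. Let
$\tilde f\in\Inv(A,2)$ be the invariant obtained from $f$ by means of
$\rho:B\to A$. Let $c$ and $y$ be the invariants $\det(s\cdot1)$ and
$\tr(tE_{11})$. Then
\[
\theta(\tilde f)=f(\rho),\qquad\theta(c)=s^2,\qquad\theta(y)=t.
\]
Lemma~\ref{l:loc}, with $\tau=t$, gives a bracket on
$S[t^{-1}]=S_0[t,t^{-1}]$. Now $\delta_{tE_{11}}=\partial$, so by
\eqref{e:main} the derivations $\{t,-\}$ and $\partial$ of this ring agree on
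the traces of all matrices in $A$. These traces include $tS$, so the two
derivations are equal. The kernel of $S\to S[t^{-1}]$ is $sS$, and hence
\begin{equation}\label{e:forced}
\theta\{y,\tilde f\}\in\partial(f(\rho))+sS.
\end{equation}
On the other hand $(s\cdot1)(tE_{11})=0$ in $A$, so the corresponding matrices
over $K[\Mod(A,2)]$ have product zero. Multiplying by the adjugate of the
first and taking the trace gives $cy=0$. Thus
$c\{y,\tilde f\}+y\{c,\tilde f\}=0$, and so
\[
s^2\,\theta\{y,\tilde f\}\in tS.
\]
But by \eqref{e:forced} the coefficient of $s^2$ in the left hand side is
$\partial(f(\rho))\ne0$. This is a contradiction.
\end{proof}

\begin{thm}\label{t:sharp}
Let $K$ be an algebraically closed field and let $\alpha\in\N^m$. The
following are equivalent, where $A$ ranges over the finitely generated
$K$-algebras with a complete set of $m$ orthogonal idempotents.
\begin{enumerate}
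\item Every noncommutative Poisson structure on every $A$ induces a Poisson
bracket on $\Inv(A,\alpha)$ satisfying \eqref{e:main}.
\item $\Inv(A,\alpha)=\T(A,\alpha)$ for every $A$.
\item $K$ has characteristic zero, or $\alpha_v\le1$ for all $v$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3). In characteristic zero, (2) follows from the theorem of Le Bruyn
and Procesi \cite{LP}, as explained in \cite[Remark 2.3]{CB1}. If all
$\alpha_v\le1$, then $\GL(\alpha)$ is a torus, and the invariants are spanned
by the monomials of weight zero in the matrix entries. Such a monomial is a
product of cyclic monomials $a_{ij}b_{jk}\cdots c_{li}$. Indexing rows and
columns by the $v$ with $\alpha_v=1$, this cyclic monomial is
$\tr(e_iae_jbe_k\cdots e_lc)$. Thus (2) holds.

That (2) implies (1) is \cite[Theorem 2.5]{CB1}.

Finally, suppose that $K$ has positive characteristic and $\alpha_v\ge2$. Let
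$A_0$ be the algebra of Proposition~\ref{p:two}, and let $A=A_0\times K^m$.
If $1_w$ denotes the $w$th primitive idempotent of $K^m$, set $e_v=(1,1_v)$
and $e_w=(0,1_w)$ for $w\ne v$. Extend the noncommutative Poisson structure of
$A_0$ by zero. The representations in which $(1,0)$ has rank two form an open
and closed subscheme of $\Rep(A,\alpha)$. It is a homogeneous bundle with
fibre $\Mod(A_0,2)$ over the scheme
$\GL_{\alpha_v}/(\GL_2\times\GL_{\alpha_v-2})$ of idempotents of rank two.
Thus $\Inv(A_0,2)$ is a direct factor of $\Inv(A,\alpha)$, and the projection
takes $\tr(a,0)$ to $\tr a$. Derivations of a commutative ring kill
idempotents, so a Poisson bracket on $\Inv(A,\alpha)$ satisfying
\eqref{e:main} would induce one on $\Inv(A_0,2)$. Hence (1) fails.
\end{proof}

\begin{rem}
We do not know whether the bracket always exists when $\Inv(A,\alpha)$ is
reduced but not normal. Example~\ref{x:cusp} shows that passing to the reduced
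ring does not remove the obstruction in general.
\end{rem}

\end{document}
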